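\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cum}{cum}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\rf}{\par\noindent\hangindent2.3em\hangafter1 }
\renewcommand{\qedsymbol}{$\diamondsuit$}
\begin{document}

\centerline{\Large HIGHER ORDER ACCURACY OF THE NAIVE}
\centerline{\Large BLOCK BOOTSTRAP UNDER UNKNOWN DEPENDENCE}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

The naive block bootstrap recomputes an autocorrelation robust $t$ statistic on each resample without changing its formula. It reproduces the fixed-$b$ limit, and simulations have suggested that it improves on that limit. Whether it gives an asymptotic refinement has remained open. We settle the question for the mean of a weakly dependent, possibly nonlinear, time series. For one-sided tests the answer is yes. For symmetric tests the answer is no in general: the usual scheme misses a boundary term of order $1/n$, which we compute. Starting the resample at a random position in its first block recovers this term. The error in rejection probability is then $o(1/n)$, and it is $O(n^{-6/5+\epsilon})$ for a suitable block length. The results follow from an Edgeworth expansion that holds for both the sample and the resample, at all bandwidths from a small power of $n$ up to $n$. It requires neither Gaussianity nor a Cram\'er condition.

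\section{Introduction}

Inference on a mean is the basic case of autocorrelation robust testing. Let $X_t=\mu+u_t$, $t=1,\ldots,n$, where $u_t$ is stationary with mean zero, autocovariances $R(j)$ and long run variance $\sigma^2=\sum_{j\in\Z}R(j)>0$. The hypothesis $H_0:\mu=\mu_0$ is usually tested with
\[
T_n=\frac{\sqrt n(\bar X-\mu_0)}{\hat\sigma_n},\qquad
\hat\sigma_n^2=\frac1n\sum_{s,t=1}^nK\Big(\frac{s-t}{M}\Big)(X_s-\bar X)(X_t-\bar X),
\]
where $K$ is a kernel and $M$ is a bandwidth. Critical values come either from limit theory or from resampling.

The normal limit ignores the randomness of $\hat\sigma_n$. Kiefer et al.\ (2000) and Kiefer and Vogelsang (2005) retained it by holding $b=M/n$ fixed, which gives a nonstandard pivotal limit. The higher order theory of this approximation was developed in the Gaussian location model; see Jansson (2004), Sun et al.\ (2008), Zhang and Shao (2013) and Lazarus et al.\ (2021).

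The simplest resampling method applies the formula for $T_n$ to a block bootstrap sample [K\"unsch (1989), Politis and Romano (1992)]. It is called naive because it is not second order correct when the bandwidth is tied to the block length [Davison and Hall (1993), G\"otze and K\"unsch (1996)]. G\"otze and K\"unsch (1996) and Inoue and Shintani (2006) obtained refinements by studentizing the resample in a different way. Their expansions, like the general ones of Lahiri (2010), require $M/n\to0$ and a conditional Cram\'er condition of the type introduced by G\"otze and Hipp (1983). Jirak et al.\ (2021) weakened this condition for unstudentized sums. Recently, Jirak and Wu (2026) proved Berry--Esseen bounds for sums studentized by lag windows, with rates up to $n^{-1/2}$.

Gon\c calves and Vogelsang (2011) found that the naive bootstrap works much better than its reputation suggests. They proved that it has the fixed-$b$ limit, and for linear processes they gave error bounds, which are slower than $n^{-1/2}$. In their simulations a suitable block length also beats the fixed-$b$ critical values, and their theory does not account for this. Zhang and Shao (2013) proved a refinement over the fixed-$b$ limit for a different, Gaussian, bootstrap applied to Gaussian data. Their conditions exclude the Bartlett kernel. As far as we know, the following question is open: does the naive block bootstrap refine the fixed-$b$ approximation?

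Our answer has three parts. For one-sided tests the naive bootstrap removes the term of order $n^{-1/2}$. For symmetric tests the leading error has order $1/n$ and four sources: skewness, kurtosis, the bias of the kernel, and the two ends of the sample. The usual scheme reproduces the first three but in general not the fourth, even for Gaussian data. Finally, a random shift of the block boundaries reproduces the fourth as well. We know of no earlier test based on $T_n$ that has been shown to have error $o(1/n)$ for non-Gaussian series with autocorrelation of unknown form.

The starting point is an idea that Shao (2011) used for white noise tests. Under geometric moment contraction, the lag products in a kernel weighted statistic can be replaced, uniformly in the lag, by finitely dependent and martingale arrays. The higher cumulants are summable, so they contribute less than the Gaussian pairings, and the unknown dependence disappears from the limit. We continue this calculation to the order at which the dependence reappears. It does so through just four numbers, and the problem becomes one of deciding which of them the bootstrap gets right.

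We write $|y|$, $\|y\|_1$ and $\|y\|_\infty$ for the Euclidean, $\ell^1$ and maximum norms of a vector, and $\|\cdot\|_{{\cal L}^p}$ for the norm of a random variable. The standard normal distribution function and density are $\Phi$ and $\phi$. The letters $C,c$ denote positive constants whose values may change. Section~\ref{sec:obs} gives the expansion for the observed series, Section~\ref{sec:boot} treats the bootstrap, and Section~\ref{sec:con} concludes. All proofs are in Section~\ref{sec:tech}.

\section{When the series is observed}\label{sec:obs}

Let $u_t=F(\ldots,\varepsilon_{t-1},\varepsilon_t)$ with iid $\varepsilon_t$. Let $u_t'$ be obtained by replacing $(\varepsilon_j)_{j\le0}$ with an independent copy. The process is GMC$(p)$ if $u_t\in{\cal L}^p$ and $\|u_t-u_t'\|_{{\cal L}^p}\le C\rho^t$ for some $\rho<1$. Its joint cumulants of order at most $p$ then decay geometrically in the diameter of the set of time indices [Wu and Shao (2004), Proposition 2].

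\begin{example}
Many threshold, bilinear and GARCH models are GMC$(p)$ under restrictions on their parameters; see Shao (2011) and the references there. Discrete innovations are allowed. If the $\varepsilon_t$ are random signs, the integer valued series $u_t=\varepsilon_t+\varepsilon_{t-1}+\varepsilon_{t-1}\varepsilon_{t-2}$ is GMC$(p)$ for every $p$, although it violates Cram\'er's condition.
\end{example}

Throughout we fix $0<\gamma<1$, $0<\epsilon<\gamma/6$ and $0<x_0<x_1<\infty$.

\begin{assumption}\label{as:main}
(a) The kernel $K$ is even, positive definite, integrable and absolutely continuous, and $K'$ is integrable and of bounded variation. Further, $K(0)=1$ and $1-K(u)\le C|u|^q$ for some $q\in[1,2]$.

(b) The process $u_t$ is GMC$(p)$ with $\sigma^2>0$, where $p=p(\gamma,\epsilon)$ is sufficiently large.
\end{assumption}

Part (a) holds with $q=1$ for the Bartlett kernel and with $q=2$ for the Parzen and quadratic spectral kernels. The four numbers that describe the dependence are
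\begin{gather*}
\kappa_3=\sigma^{-3}\sum_{i,j}\cum(u_0,u_i,u_j),\qquad
\kappa_4=\sigma^{-4}\sum_{i,j,k}\cum(u_0,u_i,u_j,u_k),\\
\beta_n=\sigma^{-2}\sum_j\{K(j/M)-1\}R(j),\qquad
B=\sigma^{-2}\sum_j|j|R(j).
\end{gather*}
Their coefficients are defined by a standard normal vector $G\in\R^n$. For $y\in\R^n$ let $Z(y)=n^{-1/2}\sum_ty_t$, and let $\Gamma(y)$ be $\hat\sigma_n^2$ computed from $y$. Put
\[
\Pi(y)=P\big\{Z(G+y)>x\,\Gamma(G+y)^{1/2}\big\},\qquad
\pi_0(x,v)=\E\,\Phi\big(-x\{\Gamma(G)+v\}_+^{1/2}\big).
\]
With $\partial_t=\partial/\partial y_t$ and $D_k=\sum_{t=1}^n\partial_t^k$, define
\begin{align*}
\pi_1(x)&=\frac{\sqrt n}{6}D_3\Pi(0),&\pi_2(x)&=\frac n{24}D_4\Pi(0),\\
\pi_3(x)&=\frac n{72}D_3^2\Pi(0),&\pi_4(x)&=\frac n2\,\partial_1^2\Pi(0).
\end{align*}
These functions depend on $n$, $M$ and $K$, but not on the process. If $\hat\sigma_n=0$, we take $T_n$ to be $+\infty$, $0$ or $-\infty$ according to the sign of its numerator.

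\begin{theorem}\label{th:edge}
Suppose Assumption~\ref{as:main} holds. Under $H_0$, uniformly in $n^\gamma\le M\le n$ and $x\in[x_0,x_1]$, the functions $\pi_1,\ldots,\pi_4$ are bounded and
\begin{align*}
P(T_n>x)={}&\pi_0(x,\beta_n)+\frac{\kappa_3\pi_1(x)}{\sqrt n}\\
&+\frac{\kappa_4\pi_2(x)+\kappa_3^2\pi_3(x)-B\pi_4(x)}{n}
+O\Big(\frac{n^{\epsilon}}{M\sqrt n}\Big).
\end{align*}
The expansion of $P(T_n<-x)$ is obtained by replacing $\kappa_3$ with $-\kappa_3$.
\end{theorem}

\begin{remark}
When $M=bn$ the remainder is $O(n^{-3/2+\epsilon})$. The terms in $\beta_n$ and $B$ are those of a Gaussian series with the same autocovariances. Zhang and Shao (2013) conjectured that the Gaussian terms would persist in a general expansion, and the theorem confirms this for $T_n$.
\end{remark}

\begin{remark}
No Cram\'er condition is needed because the fluctuations of $\hat\sigma_n$ smooth out any lattice structure of $\bar X$. They cannot do so at the origin. For iid signs and even $n$, $P(T_n=0)$ has order $n^{-1/2}$. This is why we require $x_0>0$.
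\end{remark}

\section{When the series is resampled}\label{sec:boot}

We use circular blocks [Politis and Romano (1992)]. Extend the data periodically, draw blocks $(X_{J+1},\ldots,X_{J+l})$ with independent starting points $J$ uniform on $\{1,\ldots,n\}$, and lay them end to end. In the usual, \emph{aligned}, scheme the resample $X_1^*,\ldots,X_n^*$ consists of the first $n$ values. In the \emph{shifted} scheme we first discard a number of initial values, drawn independently and uniformly from $\{0,\ldots,l-1\}$ for each resample, and then keep the next $n$. The shift makes the resample stationary, which Politis and Romano (1994) achieved with random block lengths. In both schemes
\[
T_n^*=\sqrt n(\bar X^*-\bar X)/\Gamma(X^*)^{1/2},
\]
with the same $K$ and $M$ as in $T_n$. Let $P^*$ denote probability given the data.

\begin{assumption}\label{as:block}
The block length and the bandwidth satisfy $l\to\infty$ and $l^3n^\gamma\le M\le n$.
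\end{assumption}

Write $r_n=M^{-1}(l^3/n)^{1/2}$ and
\[
e_{1n}=\frac{n^{-1/2}+M^{-q}}{l}+n^\epsilon\Big(\frac ln+r_n\Big),\qquad
e_{2n}=\frac{n^{-1}+M^{-q}}{l}+n^\epsilon r_n .
\]
In this section Assumptions~\ref{as:main} and \ref{as:block} and $H_0$ are in force. Statements about $P^*$ hold uniformly in $x\in[x_0,x_1]$, with nonrandom constants, outside an event of probability $O(n^{-2})$.

\subsection{One-sided tests}

Let $c_1^*=\inf\{x:P^*(T_n^*>x)\le\alpha\}$, where $0<\alpha<1/2$.

\begin{theorem}\label{th:one}
For both schemes,
\[
P^*(T_n^*>x)-P(T_n>x)=O(e_{1n}),\qquad P(T_n>c_1^*)=\alpha+O(e_{1n}).
\]
\end{theorem}

\begin{remark}
For $M=bn$ and $l\asymp n^{1/4}$ the error is $O(n^{-3/4+\epsilon})$. More generally it is $o(n^{-1/2})$ whenever $lM^q/\sqrt n\to\infty$. Thus the naive bootstrap can be second order correct even when $M/n\to0$, for instance with the Bartlett kernel and $M\asymp n^{1/2}$. This does not contradict the classical negative results, because here $M$ is much larger than $l$.
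\end{remark}

\subsection{Symmetric tests}

Let $c_2^*=\inf\{x:P^*(|T_n^*|>x)\le\alpha\}$, where $0<\alpha<1$.

\begin{theorem}\label{th:two}
(a) For the shifted scheme,
\[
P^*(|T_n^*|>x)-P(|T_n|>x)=O(e_{2n}),\qquad P(|T_n|>c_2^*)=\alpha+O(e_{2n}).
\]
(b) For the aligned scheme, let $m\in\{1,\ldots,l\}$ be the length of the last block. Then
\[
P^*(|T_n^*|>x)-P(|T_n|>x)=\frac{2\pi_4(x)}{n}\Big\{\frac mlB+\frac2{\sigma^2}\sum_{j>m}(j-m)R(j)\Big\}+O(e_{2n}).
\]
\end{theorem}

If $M=bn$, then $e_{2n}=o(1/n)$ for every block length allowed by Assumption~\ref{as:block}. The choice $l\asymp n^{1/5}$ gives $O(n^{-6/5+\epsilon})$. The orders $n^{1/4}$ and $n^{1/5}$ for $l$ agree with those found by Hall et al.\ (1995) for one-sided and two-sided distribution functions.

The extra term in (b) is really present. We evaluate it for the Bartlett kernel with $M=n$, which gives the self-normalized test of Kiefer et al.\ (2000); see Kiefer and Vogelsang (2002). Let $\zeta_0,\zeta_1,\ldots$ be iid $N(0,1)$ and $V=\sum_{j\ge1}2\zeta_j^2/(\pi j)^2$. The fixed-$b$ critical value $x_\alpha$ solves $P(|\zeta_0|>x_\alpha\sqrt V)=\alpha$. Put
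\[
J_\pm=x_\alpha\,\E\{V^{\pm1/2}\phi(x_\alpha\sqrt V)\}>0 .
\]

\begin{theorem}\label{th:kvb}
Let $K(u)=(1-|u|)_+$ and $M=n$, and let $l$ divide $n$. Then
\[
P(|T_n|>c_2^*)=
\begin{cases}
\alpha+BJ_+/n+o(1/n)&\text{for the aligned scheme},\\
\alpha+o(1/n)&\text{for the shifted scheme}.
\end{cases}
\]
If $u_t$ is Gaussian, then also $P(|T_n|>x_\alpha)=\alpha+B(J_-+J_+)/n+o(1/n)$.
\end{theorem}

\begin{remark}
For Gaussian data with $B\ne0$, the aligned bootstrap therefore multiplies the leading error of the fixed-$b$ test by $J_+/(J_-+J_+)\in(0,1)$. It improves the constant but not the order, which is consistent with the gains seen in simulations.

The cause is the following. A long stretch of $k$ observations has a sum with variance close to $\sigma^2(k-B)$, and the deficit arises at its two ends. A complete bootstrap block has the same deficit. Since every block has it, however, it only changes the long run variance of the resample, which studentization removes. Only incomplete blocks produce an end effect. The shift supplies one at each end, with the correct effect on average.
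\end{remark}

\section{Conclusions}\label{sec:con}

The naive block bootstrap refines the fixed-$b$ approximation for one-sided tests. For symmetric tests it does so after a random shift of the blocks, and in general not without one. The shift adds no tuning parameter and almost no computation.

Our results are limited to the location model and to circular blocks, and we have not tried to minimize the number of moments. Regression and GMM statistics contain further terms, which would have to be matched in the same way. The choice of $l$ and $M$ from the data, and the size of the gain in small samples, also remain to be studied.

\bigskip
\centerline{REFERENCES}
\medskip

\rf Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. {\it Probability Theory and Related Fields} 72, 289--303.
\rf Bentkus, V. \& F. G\"otze (1997). Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. {\it Probability Theory and Related Fields} 109, 367--416.
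\rf Davison, A. C. \& P. Hall (1993). On Studentizing and blocking methods for implementing the bootstrap with dependent data. {\it Australian Journal of Statistics} 35, 215--224.
\rf Erd\H os, L., T. Kr\"uger \& D. Schr\"oder (2019). Random matrices with slow correlation decay. {\it Forum of Mathematics, Sigma} 7, e8.
\rf Gon\c calves, S. \& T. J. Vogelsang (2011). Block bootstrap HAC robust tests: the sophistication of the naive bootstrap. {\it Econometric Theory} 27, 745--791.
\rf G\"otze, F. (1979). Asymptotic expansions for bivariate von Mises functionals. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} 50, 333--355.
\rf G\"otze, F. \& C. Hipp (1983). Asymptotic expansions for sums of weakly dependent random vectors. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} 64, 211--239.
\rf G\"otze, F. \& H. R. K\"unsch (1996). Second-order correctness of the blockwise bootstrap for stationary observations. {\it Annals of Statistics} 24, 1914--1933.
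\rf Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. {\it Periodica Mathematica Hungarica} 8, 197--211.
\rf Hall, P., J. L. Horowitz \& B.-Y. Jing (1995). On blocking rules for the bootstrap with dependent data. {\it Biometrika} 82, 561--574.
\rf Inoue, A. \& M. Shintani (2006). Bootstrapping GMM estimators for time series. {\it Journal of Econometrics} 133, 531--555.
\rf Jansson, M. (2004). The error in rejection probability of simple autocorrelation robust tests. {\it Econometrica} 72, 937--946.
\rf Jirak, M. \& W. B. Wu (2026). Uniform and nonuniform Berry--Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.
\rf Jirak, M., W. B. Wu \& O. Zhao (2021). Sharp connections between Berry--Esseen characteristics and Edgeworth expansions for stationary processes. {\it Transactions of the American Mathematical Society} 374, 4129--4183.
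\rf Kiefer, N. M. \& T. J. Vogelsang (2002). Heteroskedasticity-autocorrelation robust standard errors using the Bartlett kernel without truncation. {\it Econometrica} 70, 2093--2095.
\rf Kiefer, N. M. \& T. J. Vogelsang (2005). A new asymptotic theory for heteroskedasticity-autocorrelation robust tests. {\it Econometric Theory} 21, 1130--1164.
\rf Kiefer, N. M., T. J. Vogelsang \& H. Bunzel (2000). Simple robust testing of regression hypotheses. {\it Econometrica} 68, 695--714.
\rf K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. {\it Annals of Statistics} 17, 1217--1241.
\rf Lahiri, S. N. (2010). Edgeworth expansions for studentized statistics under weak dependence. {\it Annals of Statistics} 38, 388--434.
\rf Lazarus, E., D. J. Lewis \& J. H. Stock (2021). The size-power tradeoff in HAR inference. {\it Econometrica} 89, 2497--2516.
\rf O'Donnell, R. (2014). {\it Analysis of Boolean Functions}. Cambridge University Press.
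\rf Politis, D. N. \& J. P. Romano (1992). A circular block-resampling procedure for stationary data. In {\it Exploring the Limits of Bootstrap}, 263--270. Wiley, New York.
\rf Politis, D. N. \& J. P. Romano (1994). The stationary bootstrap. {\it Journal of the American Statistical Association} 89, 1303--1313.
\rf Shao, X. (2011). Testing for white noise under unknown dependence and its applications to diagnostic checking for time series models. {\it Econometric Theory} 27, 312--343. Preprint version on arXiv, June 2009.
\rf Sun, Y., P. C. B. Phillips \& S. Jin (2008). Optimal bandwidth selection in heteroskedasticity-autocorrelation robust testing. {\it Econometrica} 76, 175--194.
\rf Wu, W. B. \& X. Shao (2004). Limit theorems for iterated random functions. {\it Journal of Applied Probability} 41, 425--436.
\rf Zhang, X. \& X. Shao (2013). Fixed-smoothing asymptotics for time series. {\it Annals of Statistics} 41, 1329--1349.

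\section{Technical Appendices}\label{sec:tech}

Appendix A proves one expansion for a general array of blocks. Appendix B applies it to the sample and to the resample.

Let $\nu=n^\delta$, where $\delta>0$ is small in terms of $\gamma$ and $\epsilon$, and let $n$ be large. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. We write $O_\nu(b_n)$ for $O(\nu^cb_n)$, where $c$ is an absolute constant, in particular independent of $\delta$. For a vector $h$ put
\[
\Delta h_t=h_{t+1}-h_t,\qquad A(h)=\|h\|_\infty+\|\Delta h\|_1,\qquad
|h|_S=\max_{s\le t}|h_s+\cdots+h_t| .
\]
Summation by parts gives $|\langle g,h\rangle|\le A(g)|h|_S$.

We have $\Gamma(y)=y'wy/n$, where
\[
w_{st}=K((s-t)/M)-k_s-k_t+\bar k,\qquad k_t=n^{-1}\sum_sK((s-t)/M),
\]
and $\bar k$ is the average of the $k_t$. The matrix $w$ is positive semidefinite and $w\one=0$. Let $w_t$ be its $t$th row and $d_t=w_{t+1}-w_t$. Since $n\Delta k_t=K(t/M)-K((n-t)/M)$, Assumption~\ref{as:main}(a) gives
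\begin{equation}\label{eq:w}
\begin{gathered}
A(w_t)+\|w_t\|_1/M+M\|\Delta w_t\|_\infty+M\|\Delta^2w_t\|_1\le C,\\
MA(d_t)+\|d_t\|_1+M\|d_{t+1}-d_t\|_1\le C .
\end{gathered}
\end{equation}
The diagonal $(w_{tt})$ obeys the same bounds on $\Delta$ and $\Delta^2$ as a row does. If $h$ is supported within distance $O(l)$ of $t_0$, summation by parts also gives
\begin{equation}\label{eq:wh}
wh=(\one'h)w_{t_0}+\sum_tc_td_t,\qquad\text{with $O(l)$ terms and }|c_t|\le|h|_S .
\end{equation}

\subsection{Appendix A}

In this appendix $l$ is any positive integer with $l^3n^{\gamma/2}\le M\le n$, and $r=M^{-1}(l^3/n)^{1/2}$. Thus $(l/n)^{3/2}\le r\le n^{-1/2}$ and $l/M\le n^{-\gamma/2}$. Divide $\{1,\ldots,n\}$ into consecutive intervals $I_1,\ldots,I_N$ of length $l$, except that the first and last may be shorter. Let $t_i$ be the first point of $I_i$. For a centered random vector $\xi\in\R^n$, let $S_t$ be its partial sums, and let the block $\xi^{(i)}$ be its restriction to $I_i$, extended by zero. Put
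\[
\tilde\beta=n^{-1}\sum_{s,t}\{K((s-t)/M)-1\}\cov(\xi_s,\xi_t),\qquad e_t=\cov(\xi_t,S_n)-1 .
\]

\begin{assumption}\label{as:array}
We have $|\tilde\beta|\le C/M$, and there are numbers $a_1,a_2,\tilde\kappa_3,\tilde\kappa_4$, bounded by $C$, for which the following hold.

(a) Two families of blocks are independent if no block of one equals or adjoins a block of the other. Also $\|\xi\|_\infty\le\nu$ and $|\xi^{(i)}|_S\le\nu\sqrt l$.

(b) $\xi=\xi^0+\sum_i\varsigma_i\eta_i$, where $i$ runs over the even integers with $1<i<N$. The $\varsigma_i$ are iid uniform signs, independent of $(\xi^0,(\eta_i))$. The $\eta_i$ are independent, are supported on $I_i$, and have the same law up to translation. They satisfy $|\eta_i|_S\le\nu\sqrt l$ and $\E(\one'\eta_i)^2\ge l/\nu$.

(c) $|\cov(S_u,S_n-S_v)|\le C$ for $u\le v$, and for every $\varphi\in\R^n$,
\[
\Big|\sum_te_t\varphi_t-a_1\varphi_1-a_2\varphi_n\Big|\le Cl(\|\Delta\varphi\|_\infty+\|\Delta^2\varphi\|_1).
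\]

(d) For $k=3,4$ and $5\le i\le N-4$, the cumulant $\cum(\one'\xi^{(i)},S_n,\ldots,S_n)$ of order $k$ equals $l\tilde\kappa_k$.
\end{assumption}

\begin{proposition}\label{pr:main}
Uniformly over such arrays, $x\in[x_0,x_1]$ and $|z|\le r$,
\begin{align*}
P\{Z(\xi)-x\Gamma(\xi)^{1/2}>z\}={}&\pi_0(x,\tilde\beta)+\frac{\tilde\kappa_3\pi_1(x)}{\sqrt n}\\
&+\frac{\tilde\kappa_4\pi_2(x)+\tilde\kappa_3^2\pi_3(x)+(a_1+a_2)\pi_4(x)}n+O_\nu(r).
\end{align*}
\end{proposition}

We first record a concentration bound. If $h_i$ is supported on $I_i$ and $|h_i|_S\le\nu\sqrt l$, then for every $g\in\R^n$,
\begin{equation}\label{eq:sq}
\sum_i\langle g,h_i\rangle^2\le C\nu^2A(g)\{lA(g)+\|g\|_1\}.
\end{equation}
Indeed, $|\langle g,h_i\rangle|\le\nu\sqrt l\,b_i$, where $b_i$ is the maximum of $|g|$ on $I_i$ plus the variation of $g$ there. These numbers satisfy $b_i\le A(g)$ and $\sum b_i\le\|g\|_1/l+4A(g)$.

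Call a vector $y$ \emph{regular} if
\[
\|y\|_\infty\le C\nu,\qquad\|wy\|_\infty\le C\nu^2\sqrt M,\qquad\|\Delta(wy)\|_\infty\le C\nu^2/\sqrt M .
\]
Apply (\ref{eq:sq}) to $g=w_t$ and $g=d_t$, and use Hoeffding's inequality for the odd and even blocks separately. This shows that $\xi$ is regular w.o.p. So is $G$, by (\ref{eq:w}). Every possible value of a single block is regular, and bounded linear combinations of regular vectors are regular with a larger $C$.

The first two lemmas concern only $G$.

\begin{lemma}\label{lem:ball}
For every $k$ there is $C_k$ such that, for large $n$ and all $v>0$,
\[
P\{\Gamma(G)\le v\}+P\{|wG|^2\le vnM\}\le C_kv^{k/2}.
\]
All positive and negative moments of $\Gamma(G)$ are bounded for large $n$.
\end{lemma}

\begin{proof}
Let $b=M/n$. Let $s_j$ and $s_j'$ be the decreasing eigenvalues of $w/n$ and of $(K((s-t)/M)/n)_{s,t}$. Interlacing gives $s'_{j+1}\le s_j\le s_j'$. Also $s_1'\le Cb$ and $\sum s_j'^2\ge cb$.

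We claim that $\sum_{j\ge k}s_j^2\ge c_kb$. For $b$ below some $b_k>0$, this follows from $cb-kC^2b^2\ge cb/2$. For $b\in[b_k,1]$, $s'_{k+1}$ converges uniformly to the $(k+1)$th eigenvalue of the operator on $L^2[0,1]$ with kernel $K((u-v)/b)$. That eigenvalue is continuous in $b$. It is positive because the operator is strictly positive definite: the Fourier transform of $K$ is nonnegative and is positive on an interval, while that of a nonzero function on $[0,1]$ has isolated zeros. This proves the claim, and $\sum_{j\ge k}s_j\ge c_k/C$ follows.

Both $\Gamma(G)$ and $|wG|^2/(nM)$ thus have the form $\sum z_j\zeta_j^2$ with decreasing $z_j\ge0$ and $\sum_{j\ge k}z_j\ge c_k'$. The $k$th elementary symmetric polynomial of the $z_j$ is at least $c_k'^k/k!$. Hence
\[
P\Big(\sum z_j\zeta_j^2\le v\Big)\le e\prod_j(1+2z_j/v)^{-1/2}\le C_kv^{k/2}.
\]
The positive moments are bounded since $\sum s_j\le1$.
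\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ that equals one on $[2/\nu,\nu/2]$, vanishes outside $[1/\nu,\nu]$ and satisfies $|\chi^{(k)}|\le C_k\nu^k$. Write $L(y)=n^{-1/2}wy$, so that
\begin{equation}\label{eq:der}
\sqrt n\,\partial_tZ=1,\qquad\sqrt n\,\partial_t\Gamma=2L_t,\qquad\sqrt n\,\partial_tL_s=w_{st}.
\end{equation}

\begin{lemma}\label{lem:gauss}
For $|v|\le C/M$, put $W=\Gamma(G+y)+v$ and
\[
\Pi^\chi(y,v)=\E\{\chi(W)\Phi(Z(y)-x\sqrt W)\}.
\]
At $y=0$, each partial derivative of $\Pi^\chi$ of order $k\le6$ in $y$ and at most two in $v$ is $O(n^{-k/2})$. Up to negligible errors, $\Pi^\chi(0,v)=\pi_0(x,v)$, and $\Pi^\chi(\cdot,0)$ and $\Pi$ have the same derivatives at zero. In particular $\pi_1,\ldots,\pi_4$ are bounded, and $\pi_0$ is Lipschitz in $v$ up to a negligible error.
\end{lemma}

\begin{proof}
By (\ref{eq:der}), each derivative is $n^{-k/2}$ times the expectation of a polynomial in $W^{-1/2}$, the $L_t(G)$, the entries of $w$, and derivatives of $\Phi$ and $\chi$. The $L_t(G)$ are normal with bounded variances. By Lemma~\ref{lem:ball}, terms in which $\chi$ is differentiated are negligible and the others are bounded. The statement about $\pi_0$ follows from the same lemma.

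Since $Z(G)$ is independent of $\Gamma(G+y)$, we have $\Pi(y)-\Pi^\chi(y,0)=\E f(G+y)$, where $f=\{1-\chi(\Gamma)\}1(Z>x\sqrt\Gamma)$. A derivative of this expression at zero is the expectation of $f(G)$ times a Hermite polynomial. It is negligible by the Cauchy--Schwarz inequality.
\end{proof}

The next two lemmas replace Cram\'er's condition. We use the symmetrization of G\"otze (1979), which is also behind the bounds for quadratic forms in Bentkus and G\"otze (1997), and a subadditivity argument in the manner of Hal\'asz (1977). Split the indices in Assumption~\ref{as:array}(b) into ${\cal I}$ and ${\cal J}$ according to their residue modulo four. For nonrandom $g\in\R^n$ put $\Lambda_i(g)=\|\sin\langle g,\eta_i\rangle\|_{{\cal L}^2}$. For real $v$ put $\Lambda(v)=\|\sin(v\one'\eta_i/\sqrt l)\|_{{\cal L}^2}$. Then
\begin{equation}\label{eq:Lam}
\Lambda(v-v')\le\Lambda(v)+\Lambda(v'),\qquad\Lambda(v)\ge|v|/(2\sqrt\nu)\quad\text{if }|v|\le1/\nu .
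\end{equation}

\begin{lemma}\label{lem:res}
Suppose $\one'g=0$, $\|\Delta g\|_\infty\le\omega l^{-3/2}$ with $0<\omega\le\nu^{-5}$, and $|g|^2\ge\nu^4(1+N\omega^2)$. Then $\sum_{i\in{\cal I}}\Lambda_i(g)^2\ge c\nu$, and likewise for ${\cal J}$.
\end{lemma}

\begin{proof}
Let $v_i=\sqrt l\,g_{t_i}$ for $i\in{\cal I}$. Consecutive $v_i$ differ by at most $4\omega$, and summation by parts gives $|\Lambda_i(g)-\Lambda(v_i)|\le\nu\omega$.

Suppose first that the $v_i$ have range at most $1/\nu$, and let $j$ minimize $\Lambda(v_j)$. By (\ref{eq:Lam}), $|v_i-v_j|\le4\sqrt\nu\Lambda(v_i)$. Since $\one'g=0$,
\[
|g|^2\le\sum_t(g_t-g_{t_j})^2\le C\sum_i(v_i-v_j)^2+CN\omega^2\le C\nu\sum_i\Lambda_i(g)^2+C\nu^3N\omega^2,
\]
and the result follows.

Otherwise the $v_i$ cross an interval of length $1/\nu$. Its first and last quarters each contain at least $c/(\nu\omega)$ of them. For two points in opposite quarters, (\ref{eq:Lam}) gives $\Lambda(v_i)+\Lambda(v_j)\ge\nu^{-3/2}/4$. Hence $\Lambda(v_i)\ge\nu^{-3/2}/8$ for all points in one of the quarters. The sum is then at least $c\nu^{-4}/\omega\ge c\nu$.
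\end{proof}

\begin{lemma}\label{lem:cf}
The function $\Psi(\tau,\lambda)=\E\exp\{i\tau Z(\xi)+i\lambda\Gamma(\xi)\}$ is negligible, uniformly on each of the following sets:

(a) $\nu^5\sqrt{n/M}\le|\lambda|\le1/(\nu^8r)$ and $\tau\in\R$;

(b) $|\tau|\ge\nu^{13}$ and $|\tau|+|\lambda|\le\nu^8\sqrt{n/M}$.
\end{lemma}

\begin{proof}
(a) Let $\varsigma_j'$ be independent copies of the signs, and put
\[
g=\frac{2\lambda}n\,w\sum_{j\in{\cal J}}(\varsigma_j-\varsigma_j')\eta_j .
\]
Apply the Cauchy--Schwarz inequality to the average over the signs in ${\cal J}$. The difference of the two resulting phases equals $\sum_{i\in{\cal I}}\varsigma_i\langle g,\eta_i\rangle$ plus a term free of the signs in ${\cal I}$. The $\eta_i$, $i\in{\cal I}$, are independent of $g$, so
\[
|\Psi|^2\le\E\prod_{i\in{\cal I}}|\cos\langle g,\eta_i\rangle|\le\E\exp\Big\{-\frac12\sum_{i\in{\cal I}}\Lambda_i(g)^2\Big\}.
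\]
Set
\[
\omega=\frac{\nu^2|\lambda|l^{3/2}}{n\sqrt M}\le\nu^{-6},\qquad v_0=\frac{\lambda^2M}{\nu^5n}\ge\nu^5 .
\]
Then $N\omega^2\le C\nu^9(l/M)^2v_0\le\nu^{-5}v_0$. We have $\one'g=0$. By (\ref{eq:sq}) for $d_t$ and Hoeffding's inequality, $\|\Delta g\|_\infty\le\omega l^{-3/2}$ w.o.p. In view of Lemma~\ref{lem:res}, it suffices to prove that $|g|^2>v_0$ w.o.p.

Take $G$ independent of everything else, and let $\tilde g=2\lambda wG/(n\sqrt{v_0})$. Then
\[
e^{-1/2}P(|g|^2\le v_0)\le\E e^{-|g|^2/(2v_0)}=\E e^{i\langle G,g\rangle/\sqrt{v_0}}
=\E\prod_{j\in{\cal J}}\{1-\Lambda_j(\tilde g)^2\}.
\]
By Lemma~\ref{lem:ball}, $|\tilde g|^2=4\nu^5|wG|^2/(nM)\ge4\nu^4$ w.o.p. Also $\|\Delta\tilde g\|_\infty\le\omega v_0^{-1/2}l^{-3/2}$ w.o.p., since $|d_t|^2\le C/M$. Lemma~\ref{lem:res} applies to $\tilde g$ with $\omega v_0^{-1/2}$ in place of $\omega$, so the last expectation is negligible.

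(b) Choose $N_1=\lfloor N\nu^{-24}\rfloor$ of the signs and condition on everything else. Write $\xi=\xi^1+\sum\varsigma_i\eta_i$, with the sum over the chosen signs. The vector $\xi^1$ is the average of two vectors distributed as $\xi$, so we may assume that it is regular. Subtracting the conditional mean from $\lambda\Gamma(\xi)$ leaves
\[
Q=\sum_iq_i\varsigma_i+\sum_{i\ne j}q_{ij}\varsigma_i\varsigma_j,\qquad
q_i=\frac{2\lambda}n\langle\eta_i,w\xi^1\rangle,\quad q_{ij}=\frac\lambda n\langle w\eta_i,\eta_j\rangle .
\]
Regularity gives $q_i^2\le C\nu^{22}l/n$. By (\ref{eq:w}) and (\ref{eq:wh}), $A(w\eta_i)+\|w\eta_i\|_1/M\le C\nu\sqrt l$. Hence (\ref{eq:sq}) gives $\sum_jq_{ij}^2\le C\nu^{20}l/n$. The conditional ${\cal L}^2$ norm of $Q$ is therefore at most $C/\nu$. For a polynomial of degree two in independent signs, $\|Q\|_{{\cal L}^k}\le(k-1)\|Q\|_{{\cal L}^2}$ when $k\ge2$ [O'Donnell (2014), Theorem 9.21].

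It follows that, with an error $C_k\nu^{-k-1}$ in ${\cal L}^1$, we may replace $e^{iQ}$ by its Taylor polynomial of degree $k$. This is a sum of $O(n^{2k})$ monomials with bounded coefficients, each containing at most $2k$ signs. Put $\psi_i=\tau n^{-1/2}\one'\eta_i$. The conditional expectation of one monomial times $e^{i\tau Z(\xi)}$ contains a factor $\cos\psi_i$ for each chosen sign that is absent from the monomial. Its modulus is thus at most $\exp(k-\frac12\sum\sin^2\psi_i)$. The $\psi_i$ are iid and $|\tau|\sqrt{l/n}\le1/\nu$, so by (\ref{eq:Lam}),
\[
\E\exp\Big(-\frac12\sum\sin^2\psi_i\Big)\le\exp\{-N_1\Lambda(\tau\sqrt{l/n})^2/4\}\le e^{-c\nu}.
\]
Since $k$ is arbitrary, (b) follows.
\end{proof}

We turn to smooth functions. The next lemma is a version for blocks of the cumulant expansion of Barbour (1986); see Erd\H os et al.\ (2019) for a related version under dependence. Let
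\[
{\cal K}_k=\sum_{s_1,\ldots,s_k}\cum(\xi_{s_1},\ldots,\xi_{s_k})\,\partial_{s_1}\cdots\partial_{s_k}.
\]

\begin{lemma}\label{lem:stein}
For smooth $g:\R^n\to\R$,
\[
\Big|\sum_t\E\xi_t\partial_tg(\xi)-\sum_{k=2}^4\frac{\E{\cal K}_kg(\xi)}{(k-1)!}\Big|
\le C\sum_{i=1}^N\E\sup|\partial^5g(y)[h_1,\ldots,h_5]| .
\]
In the $i$th supremum, $y$ is obtained from $\xi$ by multiplying the blocks $\xi^{(j)}$, $|j-i|\le4$, by a common factor in $[0,1]$. The directions $h_1,\ldots,h_5$ range over the possible values of these blocks.
\end{lemma}

\begin{proof}
Fix $i$ and consider the terms with $t\in I_i$ and $s_1\in I_i$. The cumulants vanish unless all indices lie in blocks $j$ with $|j-i|\le3$. Let $g_0$ be the Taylor polynomial of $g$ of degree four, at zero, in the coordinates of the blocks $|j-i|\le4$. Its coefficients are functions of the other coordinates.

Each monomial of $\partial_tg_0$ has degree at most three. For some $d\in\{1,2,3,4\}$ it therefore contains no variable from the blocks $i\pm d$. It is then a product $g_1g_2$, where $g_1$ is a monomial in the blocks $|j-i|<d$ and $g_2$ is a function of the blocks $|j-i|>d$. These two families are independent, so cumulants that mix them vanish and $\E g_2$ factors out. What remains is the moment--cumulant identity
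\[
\E\xi_tg_1=\sum_{k=2}^4\frac1{(k-1)!}\sum_{s_2,\ldots,s_k}\cum(\xi_t,\xi_{s_2},\ldots,\xi_{s_k})\,\E\partial_{s_2}\cdots\partial_{s_k}g_1 .
\]
Thus $g_0$ contributes nothing.

A cumulant tensor is a fixed linear combination of expected tensor products of blocks, taken from independent copies of $\xi$. By Taylor's formula, each derivative of $g-g_0$ at $\xi$ of order at most four along such blocks is bounded by $C$ times the stated supremum.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $f:\R^2\to\R$ have derivatives of each order $k\ge0$ bounded by $C_k\nu^{c(k+1)}$, with $c$ absolute. Put $F_0(y)=f(Z(y),\Gamma(y)+\tilde\beta)$ and ${\cal E}=(a_1\partial_1^2+a_2\partial_n^2)/2$. Then
\[
\E f(Z(\xi),\Gamma(\xi))=\E\Big(1+{\cal E}+\frac{\tilde\kappa_3}6D_3+\frac{\tilde\kappa_4}{24}D_4+\frac{\tilde\kappa_3^2}{72}D_3^2\Big)F_0(G)+O_\nu(r).
\]
\end{lemma}

\begin{proof}
Let ${\cal A}$ consist of averages of functions
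\[
F(\theta,y)=g\big(Z(y),\Gamma(y)+(1-\theta)\tilde\beta,L_{s_1}(y),\ldots,L_{s_m}(y)\big).
\]
Here $m$ is bounded, and the derivatives of $g$ obey the bounds assumed for $f$, multiplied by a fixed polynomial in the last $m$ arguments. By (\ref{eq:der}), $\sqrt n\,\partial_t$ maps ${\cal A}$ into a class of the same form. We apply this map only a bounded number of times. Let $Y_\theta=\sqrt\theta\,\xi+\sqrt{1-\theta}\,G$ with $G$ independent of $\xi$, and put $[F]_\theta=\E F(\theta,Y_\theta)$. We claim that for $F\in{\cal A}$,
\begin{equation}\label{eq:master}
\frac d{d\theta}[F]_\theta=\Big[{\cal E}F+\frac{\sqrt\theta}4\tilde\kappa_3D_3F+\frac\theta{12}\tilde\kappa_4D_4F\Big]_\theta+O_\nu(r).
\end{equation}
All derivatives of $F$ are polynomially bounded in $n$ and $|y|$. Hence the event that $\xi$ or $G$ is not regular makes a negligible contribution, and it suffices to bound errors at regular $y$.

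Let $y$ be regular, and let $h_1,\ldots,h_k$, $k\le5$, be supported within $O(l)$ of $t_0$. Then $\partial_{t_0}^kF=O_\nu(n^{-k/2})$ and
\begin{equation}\label{eq:multi}
\partial^kF[h_1,\ldots,h_k]=\prod_j(\one'h_j)\,\partial_{t_0}^kF+O_\nu\Big(\frac lM\,n^{-k/2}\prod_j|h_j|_S\Big).
\end{equation}
By the chain rule, it is enough to check (\ref{eq:multi}) for the first derivatives of $Z$, $L_s$ and $\Gamma$ and the second derivative of $\Gamma$. For $Z$ it is exact. For the other first derivatives use summation by parts and $\|\Delta w_s\|_\infty+\|\Delta L(y)\|_\infty=O_\nu(1/M)$. For the second derivative $2h_1'wh_2/n$ use (\ref{eq:w}) and (\ref{eq:wh}).

Apply Lemma~\ref{lem:stein} conditionally on $G$, and Gaussian integration by parts conditionally on $\xi$. By (\ref{eq:multi}), the remainder is $O_\nu\{N(l/n)^{5/2}\}=O_\nu(r)$. We obtain
\[
\frac d{d\theta}[F]_\theta=\Big[\partial_\theta F+\frac12({\cal K}_2-D_2)F+\frac{\sqrt\theta}4{\cal K}_3F+\frac\theta{12}{\cal K}_4F\Big]_\theta+O_\nu(r).
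\]
For $k=3,4$, split ${\cal K}_k$ according to the block containing $s_1$, and write the cumulant tensors as in the proof of Lemma~\ref{lem:stein}. Then (\ref{eq:multi}) and Assumption~\ref{as:array}(d) give
\[
{\cal K}_kF=\tilde\kappa_k\sum_il\,\partial_{t_i}^kF+O_\nu\{(l/n)^{k/2}(1+Nl/M)\}=\tilde\kappa_kD_kF+O_\nu(r).
\]
The second equality uses (\ref{eq:multi}) with coordinate vectors as directions.

For $k=2$, write $E_{st}=\cov(\xi_s,\xi_t)-1(s=t)$. For all $\varphi,\psi\in\R^n$,
\begin{equation}\label{eq:bil}
\sum_{s,t}E_{st}\varphi_s\psi_t=\sum_te_t\varphi_t\psi_t-\sum_{u,v}\Delta\varphi_u\Delta\psi_v\cov(S_{u\wedge v},S_n-S_{u\vee v}),
\end{equation}
because the last sum equals $\frac12\sum E_{st}(\varphi_s-\varphi_t)(\psi_s-\psi_t)$. Let $g_\Gamma$ be the derivative of $g$ in its second argument. By (\ref{eq:der}), $n\partial_s\partial_tF$ equals $2g_\Gamma w_{st}$ plus a bounded number of products $\varphi_s\psi_t$, whose coefficients are $O_\nu(1)$ and do not depend on $s,t$. Each factor is $\one$, a row of $w$, or $L(y)$. By (\ref{eq:w}) and regularity, it satisfies
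\[
\|\varphi\|_\infty+M\|\Delta\varphi\|_\infty+\sqrt M|\Delta\varphi|+M|\Delta^2\varphi|=O_\nu(1).
\]
Consequently $\|\Delta(\varphi\psi)\|_\infty+\|\Delta^2(\varphi\psi)\|_1=O_\nu(\sqrt n/M)$. The covariance in (\ref{eq:bil}) is bounded and vanishes for $|u-v|\ge2l$, so the last sum there is $O_\nu(l/M)$. By Assumption~\ref{as:array}(c), the left side of (\ref{eq:bil}) is therefore
\[
a_1\varphi_1\psi_1+a_2\varphi_n\psi_n+O_\nu(l\sqrt n/M).
\]
Next, $w_{st}=K((s-t)/M)-1+(w_{ss}+w_{tt})/2$, which gives
\[
\sum_{s,t}E_{st}w_{st}=n\tilde\beta+\sum_te_tw_{tt}=n\tilde\beta+a_1w_{11}+a_2w_{nn}+O(l/M).
\]
Altogether $\frac12({\cal K}_2-D_2)F=\tilde\beta g_\Gamma+{\cal E}F+O_\nu(r)$. Since $\partial_\theta F=-\tilde\beta g_\Gamma$, this proves (\ref{eq:master}).

The functions $n{\cal E}F$, $\sqrt nD_3F$ and $nD_4F$ are again of the form ${\cal A}$. So (\ref{eq:master}) first gives $[F]_\theta=[F]_0+O_\nu(n^{-1/2})$, and then
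\[
[F]_\theta=[F]_0+\theta^{3/2}\tilde\kappa_3[D_3F]_0/6+O_\nu(n^{-1}+r).
\]
In (\ref{eq:master}), use the first estimate for $n{\cal E}F$ and $nD_4F$ and the second for $\sqrt nD_3F$. Integration over $\theta\in[0,1]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:main}]
Write $\Gamma=\Gamma(\xi)$ and $U=Z(\xi)-x\sqrt\Gamma$. We first show that
\begin{equation}\label{eq:high}
\E\chi(\Gamma)e^{i\tau U}\ \text{ is negligible for }\ \nu^{13}\le|\tau|\le1/(\nu^9r).
\end{equation}
By Fourier inversion this expectation is $\int a(\lambda)\Psi(\tau,\lambda)\,d\lambda$, where
\[
a(\lambda)=\frac1{2\pi}\int\chi(v)e^{-i(\tau x\sqrt v+\lambda v)}\,dv .
\]
If $|\lambda|\notin[|\tau|/\nu,\nu|\tau|]$, the derivative of the phase has modulus at least $c(|\tau|+|\lambda|)/\sqrt\nu$ on the support of $\chi$. Its $j$th derivative is $O(|\tau|\nu^{j-1/2})$ for $j\ge2$. Integrating by parts $k$ times gives $|a(\lambda)|\le C_k\nu\{\nu^3/(|\tau|+|\lambda|)\}^k$, so these $\lambda$ make a negligible contribution. For the remaining $\lambda$ use $|a(\lambda)|\le\nu$. Part (a) of Lemma~\ref{lem:cf} applies if $|\tau|\ge\nu^6\sqrt{n/M}$, and part (b) applies otherwise. This proves (\ref{eq:high}).

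Let $s=\nu^{10}r$ and $H(u)=H_0(u/s)$, where $H_0$ is a fixed smooth distribution function of a law on $[-1,1]$. Let $\tilde H$ be the convolution of $H$ with $\nu^{13}\vartheta(\nu^{13}\cdot)$, where $\vartheta$ is a real Schwartz function whose Fourier transform equals one on $[-1,1]$. The Fourier transform of $H-\tilde H$ vanishes for $|\tau|\le\nu^{13}$ and is bounded by $C_k|\tau|^{-1}(1+s|\tau|)^{-k}$. By (\ref{eq:high}), $\E\chi(\Gamma)(H-\tilde H)(U\pm2s)$ is negligible. Moreover,
\[
\chi(\Gamma)H(U-2s)\le1(U>z)\le\chi(\Gamma)H(U+2s)+1-\chi(\Gamma).
\]
Lemmas~\ref{lem:smooth} and \ref{lem:ball} give $\E\{1-\chi(\Gamma)\}=O_\nu(r)$.

It remains to apply Lemma~\ref{lem:smooth} to $f(u,v)=\chi(v)\tilde H(u-x\sqrt v\pm2s)$. The function $u\mapsto\E\tilde H(\zeta_0+u\pm2s)$ and its derivatives differ from those of $\Phi$ by $O(s)$, uniformly in $u$. Integrating out $Z(G)$, we see that the derivatives of $\E F_0(G+y)$ of order $k\le6$ at zero equal those of $\Pi^\chi(y,\tilde\beta)$ up to $O(sn^{-k/2})$. By Lemma~\ref{lem:gauss}, we may replace $\tilde\beta$ by zero in all terms but the first, at a cost $O(|\tilde\beta|/\sqrt n)=O(r)$, and then remove $\chi$. Finally, $\partial_n^2\Pi(0)=\partial_1^2\Pi(0)$ by reversal of time.
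\end{proof}

\subsection{Appendix B}

We may take $\mu=0$ and $\sigma=1$. Let $\ell=\lceil\log^2n\rceil$ and $\hat u_t=\E(u_t\mid\varepsilon_t,\ldots,\varepsilon_{t-\ell+1})$. By the GMC condition, $\|u_t-\hat u_t\|_{{\cal L}^4}$ is negligible. Let $\tilde u_t$ be $\hat u_t1(|\hat u_t|\le\nu^{1/20})$ minus its mean. We choose $\delta$ so small that every factor $\nu^c$ below is at most $n^{\epsilon/2}$, and then $p$ so large that
\begin{equation}\label{eq:trunc}
\|u_t-\tilde u_t\|_{{\cal L}^4}\le n^{-20}.
\end{equation}
In particular, $\max_{t\le n}|u_t-\tilde u_t|\le n^{-10}$ outside an event of probability $O(n^{-2})$.

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Let $\tilde\sigma^2$ be the long run variance of $\tilde u_t$. We verify Assumption~\ref{as:array} for $\xi_t=\tilde u_t/\tilde\sigma$, with blocks of length $\ell$. By (\ref{eq:trunc}), the cumulants of $\tilde u_t$ of order at most four differ from those of $u_t$ by $O(n^{-20})$. They vanish when the diameter of the indices is at least $3\ell$. Hence $\tilde\sigma=1+O(n^{-10})$, part (a) holds, and (d) holds with $\tilde\kappa_k=\kappa_k+O(n^{-10})$. Also $\tilde\beta=\beta_n+O\{1/(nM)\}$.

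Let $\tilde R$ be the autocovariance function of $\xi_t$. We have $\sum|j\tilde R(j)|\le C$ and
\[
e_t=-\sum_{j\ge t}\tilde R(j)-\sum_{j>n-t}\tilde R(j).
\]
This vanishes except within $\ell$ of either end. So (c) holds with
\[
a_1=a_2=-\sum_{j\ge1}j\tilde R(j)=-B/2+O(n^{-10}).
\]

For (b), generate each $\varepsilon_{t_i}$, with $i$ even and $1<i<N$, by drawing two independent copies and selecting one with the sign $\varsigma_i$. Let $\eta_i$ be half the difference of the two resulting versions of $\xi$. It is supported on $I_i$ and depends only on innovations at distance less than $\ell$ from $t_i$. Hence the $\eta_i$ are independent, and the required decomposition holds. Let ${\cal F}_t=\sigma(\varepsilon_j:j\le t)$. Given the first copy and the earlier innovations, the conditional mean of $2\one'\eta_i$ is distributed as
\[
D=\sum_{t\ge0}\{\E(\xi_t\mid{\cal F}_0)-\E(\xi_t\mid{\cal F}_{-1})\}.
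\]
This is the approximating martingale difference of $\xi_t$. By orthogonality of the projections, $\E D^2=\sum_j\tilde R(j)=1$. Thus $\E(\one'\eta_i)^2\ge1/4\ge\ell/\nu$.

The functions $Z$ and $\sqrt\Gamma$ are Lipschitz in the Euclidean norm with bounded constants. Outside an event of probability $O(n^{-2})$, the event $\{T_n>x\}$ therefore lies between the events of Proposition~\ref{pr:main} with $z=r$ and $z=-r$. This gives the expansion. For the lower tail apply it to $-u_t$.
\end{proof}

For the bootstrap, put $\varrho=(l^3/n)^{1/2}\le n^{-\gamma/2}$, so that $r_n=\varrho/M$. Let $\Sigma_m=u_1+\cdots+u_m$. Let $\Sigma_m^*$ be the sum of $X_t-\bar X$ over a random circular block of length $m$; it satisfies $\E^*\Sigma_m^*=0$.

\begin{lemma}\label{lem:mom}
Outside an event of probability $O(n^{-2})$, for all $m\le l$ and $k=2,3,4$, every possible value of $|\Sigma_m^*|$ is at most $C\nu^{1/10}\sqrt m$, and
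\[
|\E^*\Sigma_m^{*k}-\E\Sigma_m^k|\le\nu\,l^{k/2}(l/n)^{1/2}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:trunc}) we may work with $\tilde u_t$. Split a sum over an interval $J$ into $\ell$ sums of independent variables. By Hoeffding's inequality it is $O(\nu^{1/10}|J|^{1/2})$, both w.o.p.\ and in every ${\cal L}^a$. This gives the first claim.

The same bound shows that centering at the sample mean changes the average of the $k$th powers by $O\{\nu^{k/10}l^{k/2}(l/n)^{1/2}\}$. So does the presence of at most $l$ blocks that wrap around. The other $k$th powers form a stationary $(l+\ell)$-dependent sequence. Split them into residue classes and apply the Marcinkiewicz--Zygmund inequality. Their centered average has ${\cal L}^a$ norm at most $C_a\nu^{k/10}l^{k/2}\{(l+\ell)/n\}^{1/2}$ for every $a$. Markov's inequality and a union bound finish the proof.
\end{proof}

\begin{lemma}\label{lem:boot}
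Condition on data satisfying Lemma~\ref{lem:mom} and on the lengths $m_1,m_2$ of the first and last blocks. Put $\sigma_*^2=\E^*\Sigma_l^{*2}/l$ and $b(m)=2\sum_{j>m}(j-m)R(j)$. Then $\xi_t=(X_t^*-\bar X)/\sigma_*$ satisfies Assumption~\ref{as:array}, with nonrandom constants, and
\begin{gather*}
\tilde\kappa_3=\kappa_3+O(l^{-1}+\nu l/\sqrt n),\qquad\tilde\kappa_4=\kappa_4+O(l^{-1}+\nu\varrho),\\
\tilde\beta=\beta_n+O(M^{-q}l^{-1}+\nu r_n),\\
a_i=-B(1-m_i/l)+b(m_i)+O(l^{-1}+\nu\varrho),\quad i=1,2 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $v(m)=\E\Sigma_m^2=m-B+b(m)$ and $v^*(m)=\E^*\Sigma_m^{*2}$. The sequence $b(m)$ decays geometrically, and $v^*(m)=v(m)+O(\nu\varrho)$ for $m\le l$. Thus $\sigma_*^2=1+O(1/l)$ and
\[
a(m):=\frac{v^*(m)}{\sigma_*^2}-m=\frac{v^*(m)-mv^*(l)/l}{\sigma_*^2}=-B\Big(1-\frac ml\Big)+b(m)+O(l^{-1}+\nu\varrho).
\]
In particular $a(\cdot)$ is bounded. Note that $a(0)=a(l)=0$ exactly.

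The blocks are independent, so (a) follows from Lemma~\ref{lem:mom}. For (b), choose each block from two independent copies with a random sign, and let $\eta_i$ be half their difference. Then $\E^*(\one'\eta_i)^2=l/2$. Part (d) holds with $\tilde\kappa_k$ equal to the $k$th cumulant of $\Sigma_l^*$ divided by $l\sigma_*^k$. The $k$th cumulant of $\Sigma_l$ is $l\kappa_k+O(1)$, so Lemma~\ref{lem:mom} gives the stated estimates.

Within a block the covariance matrix is Toeplitz. By polarization, $\cov^*(S_u,S_n-S_v)$ is either zero or half an alternating sum of four values of $a(\cdot)$, so it is bounded. In a block of length $m$, the first $j$ values of $e_t$ sum to
\[
\{a(j)+a(m)-a(m-j)\}/2,
\]
which is also bounded. Summation by parts shows that the two end blocks contribute $a(m_1)\varphi_1+a(m_2)\varphi_n+O(l\|\Delta\varphi\|_\infty)$ to $\sum e_t\varphi_t$. In any other block, $e_t$ is symmetric about the midpoint and sums to $a(l)=0$, so it annihilates linear sequences. Two summations by parts bound the contribution of that block by $Cl\sum|\Delta^2\varphi_t|$, the sum being over the block. This proves (c) with $a_i=a(m_i)$.

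Finally, let $R^*$ be the circular sample autocovariance function and put $\varphi_m(j)=(m-|j|)_+\{K(j/M)-1\}$. A block of length $m$ contributes $\sum_j\varphi_m(j)R^*(j)$ to $n\sigma_*^2\tilde\beta$. Now $2(R^*-R)(j)$ is the central second difference of $j\mapsto(v^*-v)(|j|)$, and $\|\Delta^2\varphi_m\|_1\le Cl/M$. Summing by parts twice, the contribution is
\[
\sum_j\varphi_m(j)R(j)+O(\nu\varrho l/M)=m\beta_n+O(M^{-q}+\nu lr_n).
\]
Adding the $O(n/l)$ blocks gives the estimate of $\tilde\beta$, and hence $|\tilde\beta|\le C/M$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:one} and \ref{th:two}]
Apply Proposition~\ref{pr:main} to the array of Lemma~\ref{lem:boot} and to its negative, and subtract the expansions of Theorem~\ref{th:edge}. By Lemma~\ref{lem:gauss}, the difference in one tail is $O(e_{1n})$. In the sum of the two tails the terms in $\pi_1$ cancel, and the difference is
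\[
2n^{-1}(a_1+a_2+B)\pi_4(x)+O(e_{2n}).
\]
In the aligned scheme $a_1=0$ and $m_2=m$, which gives Theorem~\ref{th:two}(b). In the shifted scheme each of $m_1,m_2$ is uniform on $\{1,\ldots,l\}$. The average of $a_1+a_2$ is then $-B+O(l^{-1}+\nu\varrho)$, which gives the first claim of Theorem~\ref{th:two}(a).

We deduce the rejection probability of the symmetric test; the one-sided case is the same with $e_{1n}$. By Theorem~\ref{th:edge} and Lemma~\ref{lem:ball}, we can choose $x_0,x_1$ so that $P(|T_n|>x_0)>\alpha+c$ and $P(|T_n|>x_1)<\alpha-c$. Let $\bar F_n$ be the expansion of $P(|T_n|>x)$, which is continuous in $x$. Outside an event of probability $O(n^{-2})$, both $P(|T_n|>x)$ and $P^*(|T_n^*|>x)$ are within $e=Ce_{2n}$ of $\bar F_n(x)$ on $[x_0,x_1]$. Choose nonrandom $x_\pm$ in this interval with $\bar F_n(x_\pm)=\alpha\mp2e$. Then $x_-\le c_2^*\le x_+$ outside the same event. Hence $|P(|T_n|>c_2^*)-\alpha|\le3e+O(n^{-2})$.
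\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kvb}]
Here $\Gamma(y)=2n^{-2}\sum_t\{\sum_{s\le t}(y_s-\bar y)\}^2$. The vectors with entries $\sqrt{2/n}\cos\{\pi j(t-1/2)/n\}$, $1\le j<n$, are orthonormal and orthogonal to $\one$. Their partial sums are $\sqrt{2/n}\sin(\pi jt/n)/(2\sin\theta_j)$, where $\theta_j=\pi j/(2n)$, and these are again orthogonal. In the corresponding coordinates,
\[
Z(G)=\zeta_0,\qquad\Gamma:=\Gamma(G)=\sum_{j=1}^{n-1}s_j\zeta_j^2,\qquad s_j=\frac1{2n^2\sin^2\theta_j}.
\]
Adding $u\sqrt n$ to $G_1$ adds $u$ to $\zeta_0$ and $u\sqrt2\cos\theta_j$ to $\zeta_j$. Put
\[
c_j=\E\{(\zeta_j^2-1)1(|\zeta_0|>x\sqrt\Gamma)\}.
\]
Differentiate the two-sided probability $\Pi(y)+\Pi(-y)$ twice in $u$. The mixed terms vanish by symmetry, and we get
\[
4\pi_4(x)=c_0+2\sum_{j=1}^{n-1}c_j\cos^2\theta_j .
\]
The event $\{|\zeta_0|>x\sqrt\Gamma\}$ is independent of $|G|$, so $\sum_{j\ge0}c_j=0$. Gaussian integration by parts gives
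\[
c_0=2x\E\{\sqrt\Gamma\phi(x\sqrt\Gamma)\},\qquad c_j=-2xs_j\E\{\zeta_j^2\Gamma^{-1/2}\phi(x\sqrt\Gamma)\}=O(s_j).
\]
Since $\sum s_j\sin^2\theta_j\le1/n$, we conclude that
\begin{equation}\label{eq:pi4}
2\pi_4(x)=-x\E\{\sqrt\Gamma\phi(x\sqrt\Gamma)\}+O(1/n).
\end{equation}

We have $s_j=2/(\pi j)^2+O(n^{-2})$ and $\sum s_j=(1-n^{-2})/3$, while $\E V=1/3$. Hence $\|\Gamma-V\|_{{\cal L}^2}=O(n^{-3/2})$. Therefore (\ref{eq:pi4}) converges uniformly on $[x_0,x_1]$ to $-J(x)$, where $J(x)=x\E\{\sqrt V\phi(x\sqrt V)\}$. Theorem~\ref{th:two}(b) with $m=l$ now gives
\[
P^*(|T_n^*|>x)=P(|T_n|>x)-BJ(x)/n+o(1/n).
\]
Repeat the last paragraph of the preceding proof with $\bar F_n-BJ/n$ in place of $\bar F_n$ and with $e=o(1/n)$. This brackets $c_2^*$ between points $x_\pm$ at which $P(|T_n|>x_\pm)=\alpha+BJ(x_\pm)/n+o(1/n)$. Both points tend to $x_\alpha$, because the limiting distribution function is strictly increasing. As $J(x_\alpha)=J_+$, the claim for the aligned scheme follows. The claim for the shifted scheme is Theorem~\ref{th:two}(a).

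For Gaussian data $\kappa_3=\kappa_4=0$, and $\beta_n=-B/n+o(1/n)$. By Lemma~\ref{lem:gauss},
\[
2\pi_0(x,\beta_n)=2\E\Phi(-x\sqrt\Gamma)+\frac{Bx}n\E\{\Gamma^{-1/2}\phi(x\sqrt\Gamma)\}+o(1/n).
\]
Since $|\sqrt\Gamma-\sqrt V|\le|\Gamma-V|/\sqrt V$, the first term at $x=x_\alpha$ is $\alpha+O(n^{-3/2})$. The second is $BJ_-/n+o(1/n)$ by uniform integrability. Theorem~\ref{th:edge} and (\ref{eq:pi4}) add $BJ_+/n+o(1/n)$, which completes the proof.
\end{proof}

\end{document}
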